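# Direct generation of *d*-pair frequency entanglement with dimension-independent brightness in poled lithium niobate waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual periodic poling entangles two pairs of frequencies, but its usual extensions to $d$ pairs become dimmer as $d$ grows. We show that this loss can be avoided. For almost every choice of frequencies, one long poled waveguide can generate any superposition of $d$ pairs with fidelity tending to one, even if the pairs have different natural bandwidths. The rate is at least $\pi/4$ of that of $d$ separate, optimally poled waveguides sharing the pump, and no larger constant holds for all $d$. We also derive finite-length error bounds that do not depend on $d$. For equally spaced bins of equal bandwidth, we show that the efficiency of the in-phase state is at most $\pi^2/d$, whereas another maximally entangled state keeps a constant efficiency.

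**Keywords:** Quantum optics, Waveguide optics, Frequency-bin entanglement, Quasi-phase matching

## I. Introduction

Entangled photons are a basic resource of quantum communication. Frequency is a convenient way to encode them, because one fiber can carry many frequency bins. High-dimensional frequency entanglement has been produced in micro-resonators [1]. Spontaneous parametric down-conversion (SPDC) in a poled waveguide offers a route without a cavity, in which the quasi-phase matching (QPM) grating selects the emitted frequencies.

Warke and Thyagarajan [2], building on Ref. [3], proposed a dual periodically poled lithium niobate waveguide that emits two pairs of widely separated frequencies. They obtained ratios $\gamma$ between the two peak amplitudes of up to 0.9842 for type-0 SPDC and 0.9975 for type-II SPDC. They expected the efficiency to fall as pairs are added. Kaneda *et al.* [4] used consecutive sections of different periods. With $d$ sections in a fixed length, the lines become $d$ times broader and each needs its own delay compensation. Morrison *et al.* [5] generated eight bins by domain engineering, and Yang *et al.* [6] recently produced four in thin-film lithium niobate. Both designs track an in-phase sum of $d$ nonlinearity profiles. Tracking algorithms [7,8] scale the maximum of such a sum to the QPM limit $2/\pi$, which leaves a total rate proportional to $1/d$.

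Multiple QPM is also well studied in classical optics, through phase reversal [9], numerically optimized phase modulation [10] and quasicrystals [11]. The work closest to ours is that of Norton and de Sterke [12], who identified the sign of a sum of cosines as the optimal form of poling (see also Ref. [13]). Related efficiency bounds are known for diffractive elements [14]. The number $\pi/4$ is known from the hard limiting of Gaussian signals [15], which describes the limit of many equal tones. To our knowledge, none of these works guarantees a rate and a two-photon fidelity for every dimension, state and line shape.

In this paper, we prove such a guarantee and find its best constant. We then show that the length needed for a given fidelity does not grow with $d$, and we treat frequencies that satisfy arithmetic relations. Two mathematical theorems, due to Sawa [16] and Reis [17], are quoted where they are used.

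We assume a monochromatic undepleted pump, low gain, no propagation loss and freely placed domain walls. All results are analytical.

Section II derives the output state and determines which states poling can produce. Section III gives the bounds on rate and fidelity and compares them with earlier designs. Section IV concludes.

## II. Quantum Mechanical Analysis of SPDC for *d* interaction processes

We aim to generate the state

$$
|\Psi\rangle\propto\sum_{j=1}^d c_j\int_{-B}^{B}d\nu\,\hat h(\nu)\,|\omega_j+\nu,\ \omega_p-\omega_j-\nu\rangle ,\qquad \sum_j|c_j|^2=1. \tag{1}
$$

Here $\omega_j$ is the $j$th signal frequency, and the bins of half-width $B$ are disjoint. We write $\hat f(k)=\int f(x)e^{-ikx}dx$ throughout. All bins share the line shape $\hat h$, so the bin labels are in the pure state $\sum_jc_j|j,j\rangle$. This state is maximally entangled when $|c_j|^2=1/d$.

Let $x\in[0,L]$ be the distance from the output facet, and let $s(x)=\pm1$ be the sign of the nonlinear coefficient. To first order in the interaction Hamiltonian [2,3], the amplitude for a pair with signal frequency $\omega$ is $\kappa(\omega)\hat s(K(\omega))$. The phase mismatch is $K=k_p-k_s-k_i$. The coupling is $\kappa\propto d_{\rm eff}E_pI\sqrt{\omega_s\omega_i}/(n_sn_i)$, where $I$ is the modal overlap. Within bin $j$ we take $\kappa=\kappa_j>0$ and $K=K_j+D_j\nu$, so that

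$$
\psi_j(\nu)=\kappa_j\int_0^L s(x)\,e^{-i(K_j+D_j\nu)x}\,dx . \tag{2}
$$

The $K_j$ are distinct and positive. The signal-idler group-delay mismatches $D_j$ may differ, but are assumed to have a common sign, which we take as positive. The function $h$ is supported on $[0,T]$, where $T=L\min_jD_j$. We let it be any real step function with $\max|h|=1$. This includes the rectangular profile $h=1$ and arbitrarily fine approximations to a truncated Gaussian.

We use the norm $\|\psi\|^2=\sum_j\int_{-B}^B|\psi_j|^2d\nu$. For a target $\psi^0_j\propto c_j\hat h$, the collected pair rate and the fidelity are

$$
R=\|\psi\|^2,\qquad F=\frac{|(\psi^0,\psi)|^2}{\|\psi^0\|^2\|\psi\|^2}. \tag{3}
$$

Tracing over $\nu$ gives the density matrix $\rho_{jk}=R^{-1}\int\psi_j\psi_k^*\,d\nu$ in the basis $|j,j\rangle$. By the Cauchy–Schwarz inequality, its fidelity with $\sum_jc_j|j,j\rangle$ is at least $F$. The squared distance from $\psi^0$ to the line spanned by $\psi$ is $(1-F)\|\psi^0\|^2$. Together with the triangle inequality, this gives, for $\varepsilon<1$,

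$$
\|\psi-\psi^0\|^2\le\varepsilon\|\psi^0\|^2\ \Longrightarrow\ F\ge1-\varepsilon,\quad R\ge(1-\sqrt\varepsilon)^2\|\psi^0\|^2. \tag{4}
$$

Equal peak amplitudes do not by themselves imply maximal entanglement. Keep only the two resonant components of a uniform dual grating, as in Ref. [2], and collect each line in full. Then $\psi_j$ is the transform of a rectangle of duration $D_jL$ and height proportional to $\kappa_j/D_j$. For $r=D_1/D_2\ge1$, Parseval's identity gives the concurrence

$$
2|\rho_{12}|=\frac{2\kappa_1\kappa_2}{\kappa_1^2+r\kappa_2^2}\le\frac1{\sqrt r}. \tag{5}
$$

The type-II bandwidths in Ref. [2] are 0.499 nm at 780 nm and 1.952 nm at 775 nm, so $r\approx3.96$. Without narrow filters, the design with $\gamma=0.9975$ therefore has a concurrence of about 0.40. This bandwidth mismatch was already noted in Ref. [3]. We remove it by giving each process its own envelope along the waveguide.

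We first fix a reference rate. The envelope of a single grating is at most $2/\pi$. A waveguide devoted to pair $j$ can thus produce the amplitude $A_j\hat h$, with $A_j=2\kappa_j/(\pi D_j)$, at the rate $R_j=A_j^2\int_{-B}^B|\hat h|^2d\nu$. Suppose the pump power is divided among $d$ such waveguides and their outputs are combined without loss. The state (1) is then produced at the rate

$$
R_*=\Big(\sum_j|c_j|^2/R_j\Big)^{-1}. \tag{6}
$$

We call $R/R_*$ the efficiency. Let $A_*^{-2}=\sum_j|c_j|^2/A_j^2$ and $b_j=A_*c_j/A_j$, so that $b$ is a unit vector. To reach efficiency $\eta$, we ask for the envelopes

$$
g_j(x)=\frac2\pi\sqrt\eta\;b_j\,h(D_jx). \tag{7}
$$

Indeed, the substitution $\tau=D_jx$ gives

$$
\psi_j^0(\nu):=\kappa_j\hat g_j(D_j\nu)=\sqrt\eta\,A_*c_j\hat h(\nu),\qquad \|\psi^0\|^2=\eta R_* . \tag{8}
$$

We now determine which vectors $g=(g_1,\dots,g_d)$ one binary pattern can supply. The angles $\theta_j=K_jx \pmod{2\pi}$ are dense in a subtorus $G$ of the $d$-dimensional torus. By Weyl's equidistribution theorem, the long-range average over $x$ of a Riemann integrable function on $G$ equals its uniform average $\langle\cdot\rangle$ over $G$. For $u\in\mathbb C^d$, put

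$$
P_u=\sum_ju_je^{i\theta_j},\qquad p_u=\operatorname{Re}P_u,\qquad u\cdot g=\operatorname{Re}\sum_ju_j^*g_j .
$$

Let $Z$ be the set of vectors with entries $\langle\sigma e^{-i\theta_j}\rangle$, where $\sigma$ runs over real measurable functions with $|\sigma|\le1$. This set is convex and symmetric, and it is compact by weak compactness. The choices $\sigma=\cos\theta_j$ and $\sigma=\sin\theta_j$ show that it contains a neighborhood of zero. Since $u\cdot g=\langle\sigma p_u\rangle$ has maximum $\langle|p_u|\rangle$,

$$
Z=\{g:\ u\cdot g\le\langle|p_u|\rangle\ \text{ for all }u\}. \tag{9}
$$

Every $g\in Z$ is produced by a binary function of the form

$$
S_g(\theta)=\operatorname{sgn}\big(p_u(\theta)-t\big),\qquad t\in\{0,1\}. \tag{10}
$$

This follows from the standard duality argument for moment problems [18]. Unless $u=0$ and $t=0$, the function $p_u-t$ is analytic and not identically zero on $G$, so its zero set has measure zero. If $g$ is interior to $Z$, the convex differentiable function $\langle|p_u-1|\rangle-u\cdot g$ tends to infinity with $|u|$. Its gradient vanishes at a minimum, which gives $\langle\operatorname{sgn}(p_u-1)e^{-i\theta_j}\rangle=g_j$. If $g$ is on the boundary, some $u\ne0$ gives equality in Eq. (9), and this forces $\sigma=\operatorname{sgn}p_u$ almost everywhere.

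Finally, let $L\to\infty$ while $c$, $BT$ and the shape of $h$ on $[0,T]$ stay fixed. We call $\eta>0$ *attainable* if some sequence of patterns has $F\to1$ and $R/R_*\to\eta$. We claim that

$$
\eta\text{ is attainable}\iff e^{i\alpha}g(x)\in Z\ \text{ for some constant }\alpha\text{ and almost all }x. \tag{11}
$$

To prove this, put $\xi=x/L$, $y=\nu T$, $r_j=D_j/\min_kD_k$ and $f_j^L(\xi)=s(L\xi)e^{-iK_jL\xi}$. Then

$$
\psi_j=\kappa_jL\int_0^1f_j^L(\xi)\,e^{-ir_jy\xi}\,d\xi ,
$$

and $g$, viewed as a function of $\xi$, does not depend on $L$.

Suppose the right side of (11) holds, and absorb $e^{i\alpha}$ into $c$. Choose $s(x)=S_{g(x)}(K_1x,\dots,K_dx)$, which has finitely many domain walls. Weyl's theorem, applied on each step of $g$, shows that $f_j^L\to g_j$ weakly. Hence $(\psi_j-\psi_j^0)/L\to0$ boundedly for $|y|\le BT$, and $\eta$ is attainable.

Conversely, if $\eta$ is attainable, then $\|\psi-e^{i\alpha_L}\psi^0\|/\|\psi^0\|\to0$ for suitable phases $\alpha_L$. Along a subsequence, $\alpha_L\to\alpha$ and $f_j^L\to f_j$ weakly. The transforms of $f_j$ and $e^{i\alpha}g_j$ are entire and agree on an interval, so $f=e^{i\alpha}g$. For any interval $J$ and any $u$,

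$$
\int_Ju\cdot f\,d\xi=\lim\int_Js\,p_u\,d\xi\le|J|\,\langle|p_u|\rangle .
$$

Taking $J$ inside a step of $g$ and using Eq. (9) completes the proof.

## III. Bounds on Rate and Fidelity and Discussion

We begin with rationally independent $K_j$, meaning that no nontrivial integer combination of them vanishes. This holds for almost every choice of frequencies.

**Result 1.** *For rationally independent $K_j$, the efficiency $\pi/4$ is attainable for every $d$, $c$, $h$, $\kappa_j$ and $D_j$. If $h$ is rectangular or the $D_j$ are equal, the largest attainable efficiency is*

$$
\eta_{\max}=\min_{u\neq0}\bigg(\frac{\langle|P_u|\rangle}{\sum_j|u_j||b_j|}\bigg)^2. \tag{12}
$$

*If also $|b_j|^2=1/d$, then $\eta_{\max}=M_d^2/d$, where $M_d=\langle|\sum_je^{i\theta_j}|\rangle$. This tends to $\pi/4$ as $d\to\infty$, so the constant cannot be increased.*

Here $G$ is the whole torus, and the $\theta_j$ are independent and uniform. For such angles, Sawa's sharp Khintchine inequality [16] states that $\langle|P_u|\rangle\ge(\sqrt\pi/2)|u|$ for every $d$ and $u$, where $|u|$ is the Euclidean norm. Averaging over a common shift of the angles gives

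$$
\langle|p_u|\rangle=\frac2\pi\langle|P_u|\rangle\ge\frac{|u|}{\sqrt\pi}. \tag{13}
$$

Thus $Z$ contains every $g$ with $\sum_j|g_j|^2\le1/\pi$. Equation (7) gives $\sum_j|g_j(x)|^2\le4\eta/\pi^2$, so $\eta=\pi/4$ is attainable by (11).

The set $Z$ is convex and invariant under a phase change of any coordinate. It is therefore preserved when coordinates are reduced in modulus. Under either extra hypothesis, there is an interval on which $|h(D_jx)|=1$ for all $j$. Condition (11) then reduces to $(2/\pi)\sqrt\eta\,b\in Z$, which is Eq. (12).

For $|b_j|^2=1/d$, the choice $|u_j|=1$ gives $\eta_{\max}\le M_d^2/d$. By symmetry, the pattern $\operatorname{sgn}\sum_j\cos\theta_j$ has $g_j=2M_d/(\pi d)$, so equality holds. The central limit theorem and the bounded second moment give $M_d/\sqrt d\to\sqrt\pi/2$. This proves Result 1.

The gain has a simple origin. Tracking a sum of profiles that come into phase requires $\sum_j|g_j|\le2/\pi$, whereas Eq. (13) constrains only the sum of their squares. Table I compares the resulting efficiencies.

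| $d$ | Tracked in-phase comb | Product of square waves | Result 1 |
|---|---|---|---|
| 2 | 0.500 | 0.811 | 0.811 |
| 3 | 0.333 | – | 0.826 |
| 4 | 0.250 | 0.657 | 0.809 |
| 6 | 0.167 | – | 0.802 |
| 8 | 0.125 | 0.533 | $\ge0.785$ |
| $\to\infty$ | 0 | 0 | $\pi/4$ |

*Table I. Efficiency for a maximally entangled state with equal $\kappa_j$ and equal $D_j$. Each design has its own placement of the lines. The tracked comb gives $1/d$. Multiplying a grating by $m$ further square waves extends the dual poling of Refs. [2,3] to $d=2^m$ lines and gives $(8/\pi^2)^m$. The last column uses $M_2=4/\pi$ and the published values $M_3=1.5746$, $M_4=1.7991$ and $M_6=2.1939$ [19].*

The dual grating is thus optimal for two balanced pairs, and three pairs can have a slightly higher total rate than two. For eight pairs, the rate is more than six times that of a tracked comb with the same line shape. Result 1 also raises the type-II concurrence from 0.40 toward one. The price is that the narrower process uses only a fraction $1/r$ of the waveguide, which is accounted for in $R_*$.

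Equidistribution on a $d$-dimensional torus can require a length exponential in $d$. This can be avoided if each line may be placed anywhere within an assigned channel. Let $I_1,\dots,I_d$ be intervals of positive wave numbers, each of length $\delta$, which remain disjoint when $I_j$ is widened by $D_jB$ on both sides. We take $\kappa_j$ and $D_j$ to be constant across channel $j$.

**Result 2.** *For every $c$, $h$ and $L$, there are $K_j\in I_j$, phases $\varphi_j$ and a poling pattern for which the error bound in (4) holds with $\eta=\pi/4$, target coefficients $c_je^{i\varphi_j}$ and*

$$
\varepsilon=\frac{48\,\kappa_{\max}^2BL}{\delta\,R_*}. \tag{14}
$$

The phases are known and amount to a local unitary, so they do not affect the entanglement. Since $R_*\ge\min_jR_j$, we have $\varepsilon=O(1/(\delta L))$ at fixed $BT$ and line shape. This is uniform in $d$ when $\kappa_j$ and $D_j$ stay in fixed ranges.

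To prove the result, choose all $K_j\in I_j$ and $\varphi_j\in[0,2\pi)$ independently and uniformly. Take the functions $S_g$ constructed on the whole torus, and set $s(x)=S_{g(x)}(Kx+\varphi)$. Expand

$$
S_{g(x)}(\theta)=\sum_{n\in\mathbb Z^d}a_n(x)e^{in\cdot\theta}.
$$

The $a_n$ do not depend on $K$ or $\varphi$. They satisfy $\sum_n|a_n(x)|^2=1$ and $a_{e_j}=g_j$, where $e_j$ is the $j$th unit vector. The term $n=e_j$ gives the target in bin $j$, so

$$
\psi_j-e^{i\varphi_j}\psi_j^0=\kappa_j\sum_{n\ne e_j}e^{in\cdot\varphi}\,\hat a_n(K_j+D_j\nu-n\cdot K).
$$

Averaging the squared modulus over $\varphi$ removes the cross terms. We then change variables from $\nu$ to the argument $k$ of $\hat a_n$ and average over $K$. The mean squared error becomes

$$
\sum_n\int|\hat a_n(k)|^2\,w_n(k)\,dk,\qquad
w_n(k)=\sum_{j:\,e_j\ne n}\frac{\kappa_j^2}{D_j}\Pr\big(|k+n\cdot K-K_j|\le D_jB\big). \tag{15}
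$$

We show that $w_n(k)\le3\beta$, where $\beta=2\kappa_{\max}^2B/\delta$. For $n\ne e_j$, the variable $(n-e_j)\cdot K$ has density at most $1/\delta$. Each single term of $w_n$ is therefore at most $\beta$. If $n=0$, at most one term is nonzero, because the widened channels are disjoint.

If $n\ne0$, choose $l$ with $m=|n_l|\ge1$ and condition on all $K_j$ with $j\ne l$. Then $k+n\cdot K$ is uniform on an interval of length $m\delta$. This interval meets at most $m+1$ widened channels. Each such channel with $j\ne l$ contributes at most $\beta/m$, so the terms with $j\neq l$ total at most $2\beta$. The term $j=l$, if present, adds at most $\beta$.

By Parseval's identity, $\sum_n\int|\hat a_n|^2dk=2\pi L$. The mean squared error is thus at most $12\pi\kappa_{\max}^2BL/\delta$, and some choice of $K$ and $\varphi$ does at least as well as the mean. Dividing by $\|\psi^0\|^2=\pi R_*/4$ gives Eq. (14). By Markov's inequality, at least half of all random choices meet the bound $2\varepsilon$.

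We next allow the $K_j$ to satisfy arithmetic relations, as they do on a regular grid.

**Result 3.**

*(a) Suppose the sums $K_i+K_j$ with $i\le j$ are distinct and $K_{\max}<3K_{\min}$. Then $\eta=\pi^2/24\approx0.41$ is attainable for all $c$, $h$, $\kappa_j$ and $D_j$.*

*(b) There is an absolute constant $\eta_0>0$ with the following property. For any distinct positive $K_j$, any $h$ and equal $D_j$, some state with $c_j=\pm d^{-1/2}$ attains $\eta=\eta_0\kappa_{\min}^2/\kappa_{\max}^2$.*

*(c) For equally spaced $K_j$, equal $\kappa_j$ and equal $D_j$, the in-phase state $c_j=d^{-1/2}$ cannot attain more than $\eta=\pi^2/d$.*

The distinct-sums condition in (a) is Babcock's rule for avoiding intermodulation [20]. It gives $\langle|P_u|^4\rangle=2|u|^4-\sum_j|u_j|^4$. Since $0<K_{\max}<3K_{\min}$, the averages of $P_u^4$ and $P_u^3P_u^*$ vanish. Hence $\langle p_u^2\rangle=|u|^2/2$ and $\langle p_u^4\rangle\le3|u|^4/4$. Hölder's inequality yields

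$$
\langle|p_u|\rangle\ge\frac{\langle p_u^2\rangle^{3/2}}{\langle p_u^4\rangle^{1/2}}\ge\frac{|u|}{\sqrt6}.
$$

Thus $g(x)\in Z$ whenever $4\eta/\pi^2\le1/6$.

For (b), recall that a zonotope is a linear image of a cube. Reis [17] proved that there is an absolute constant $C$ such that any vectors $v_j$ in a zonotope $Z'\subset\mathbb R^m$ admit signs with $\sum_j\pm v_j\in C\sqrt m\,Z'$. Restricting $\sigma$ to be constant on the parts of a sufficiently fine partition of $G$ gives a zonotope with $Z/2\subset Z'\subset Z\subset\mathbb R^{2d}$.

Compute $b$ from $c_j=d^{-1/2}$. Since $e_j/2\in Z$, the vectors $v_j=b_je_j/(4b_{\max})$ lie in $Z'$. For suitable signs, the vector with entries $\pm b_j/(4C\sqrt{2d}\,b_{\max})$ therefore lies in $Z$, as do its multiples by numbers in $[-1,1]$. As $b_j\propto1/\kappa_j$, we have $d\,b_{\max}^2\le\kappa_{\max}^2/\kappa_{\min}^2$. Comparison with Eq. (7) proves (b) with $\eta_0=\pi^2/(128C^2)$.

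For (c), condition (11) requires $Z$ to contain the vector whose entries all equal $e^{i\alpha}(2/\pi)\sqrt{\eta/d}$. Put $m=\lceil d/2\rceil$ and $u_j=e^{i\alpha}\max(0,1-|j-m|/m)$. Then $\sum_j|u_j|=m$, while $|P_u|$ is a Fejér kernel and has mean one. Equation (9) gives $(2m/\pi)\sqrt{\eta/d}\le1$, which proves (c).

The $1/d$ scaling of an in-phase comb with a prescribed line shape therefore cannot be repaired by a better algorithm. It is removed by changing the relative signs of the pairs, or by moving the lines off the grid.

On a grid we can also make the peak amplitudes exact at finite length.

**Result 4.** *Let every $K_j$ be a multiple of $2\pi/\ell$, let $L=N\ell$ with $N$ an integer, and suppose $g(x)\in Z$ for all $x$, as in Results 3(a) and 3(b). Then there is a pattern with $\psi_j(0)=\psi_j^0(0)$ for every $j$, for which the error bound in (4) holds with*

$$
\varepsilon=\frac{2\pi}{3}\,\frac{\max_j(\kappa_j^2D_j)\,B^2L\ell^2}{\eta R_*}. \tag{16}
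$$

*If $g$ is constant on each of the $N$ cells of length $\ell$, the bound is four times smaller.*

Here $\langle\cdot\rangle$ is the average over one cell. The average of $g$ over each cell lies in $Z$ by convexity, and we pole that cell with the corresponding function (10). We follow the accumulated error, as is done for a single line in Ref. [8]:

$$
E_j(x)=\int_0^x\big[s(y)e^{-iK_jy}-g_j(y)\big]dy .
$$

It vanishes at every cell boundary. In particular, $E_j(L)=0$ gives $\psi_j(0)=\psi^0_j(0)$.

Measure $x$ from the start of a cell, and put $\chi=\mathbf 1_{[0,x]}-x/\ell$. Then

$$
E_j(x)=\int_0^\ell\chi s\,e^{-iK_jy}dy-\int_0^\ell\chi g_j\,dy,\qquad \int_0^\ell\chi^2dy=x(1-x/\ell).
$$

The function $\chi s$ is real. Bessel's inequality for the frequencies $\pm K_j$ therefore bounds the sum over $j$ of the squared moduli of the first integrals by $\ell x(1-x/\ell)/2$. The same inequality shows that $|g|^2\le1/2$ on $Z$. By Cauchy–Schwarz, the second integrals then obey the same bound, and they vanish if $g$ is constant on the cell. It follows that $\sum_j|E_j|^2\le2\ell x(1-x/\ell)$ and $\sum_j\int_0^L|E_j|^2dx\le L\ell^2/3$, with an extra factor $1/4$ in the constant case.

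Integration by parts gives $\psi_j-\psi_j^0=i\kappa_jD_j\nu\,\hat E_j(D_j\nu)$. Using $|\nu|\le B$ and Parseval's identity, we obtain

$$
\|\psi-\psi^0\|^2\le2\pi B^2\max_j(\kappa_j^2D_j)\sum_j\int_0^L|E_j|^2dx ,
$$

which proves Eq. (16).

As an example, take equal $\kappa_j$, equal $D_j=D$ and a rectangular profile. Collect the main lobe of each line, so that $DB=2\pi/L$. This lobe holds a fraction $\mu\approx0.903$ of the line, and $R_*=8\mu\kappa^2L/(\pi D)$. For grid lines satisfying Result 3(a), Result 4 gives $\varepsilon=2\pi^2/(\mu N^2)$. Fifty cells then give a maximally entangled target with $\gamma=1$ exactly, $F>0.99$ and $R>0.33R_*$, for every $d$. Such lines must span at least $d(d-1)/2$ grid spacings. In the same setting, Eq. (14) gives $\varepsilon\approx131/(\delta L)$. That constant is large, so Result 2 is mainly a statement about scaling.

Our patterns also emit side lines outside the bins, which must be filtered out. With a monochromatic pump, ideal filters remove both photons of such a pair and do not lower the heralding efficiency. The comparison with the pulsed sources of Refs. [5,6] concerns only their phase-matching functions. The optimality of $\pi/4$ refers to rationally independent lines, and equally spaced lines with optimized phases can exceed it [10]. We have no numerical value for $\eta_0$, and we leave open whether it can be taken to be $\pi/4$.

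## IV. Conclusion

We have extended two-pair frequency entanglement by dual poling to arbitrary superpositions of any number of pairs, with the line shapes matched by the poling itself. For almost all frequencies, one long waveguide reaches at least $\pi/4$ of the rate of $d$ ideal separate sources, and this constant is sharp. The finite-length errors obey bounds independent of $d$, and on a grid the peak amplitudes can be set exactly. Including a minimum domain width and fabrication errors is the next step toward a device.

## References

[1] M. Kues *et al.*, Nature **546**, 622 (2017).

[2] A. Warke and K. Thyagarajan, arXiv:2105.00263 (2021).

[3] K. Thyagarajan *et al.*, Phys. Rev. A **80**, 052321 (2009).

[4] F. Kaneda, H. Suzuki, R. Shimizu, and K. Edamatsu, Opt. Express **27**, 1416 (2019).

[5] C. L. Morrison *et al.*, APL Photonics **7**, 066102 (2022).

[6] J. Yang *et al.*, arXiv:2612.38320 (2026).

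[7] J.-L. Tambasco *et al.*, Opt. Express **24**, 19616 (2016); F. Graffitti *et al.*, Quantum Sci. Technol. **2**, 035001 (2017).

[8] M. Schlosser, T. Faleo, G. Weihs, R. Keil, and S. Frick, arXiv:2611.21156 (2026).

[9] M. H. Chou, K. R. Parameswaran, M. M. Fejer, and I. Brener, Opt. Lett. **24**, 1157 (1999).

[10] M. Asobe *et al.*, Opt. Lett. **28**, 558 (2003).

[11] R. Lifshitz, A. Arie, and A. Bahabad, Phys. Rev. Lett. **95**, 133901 (2005).

[12] A. H. Norton and C. M. de Sterke, Opt. Lett. **28**, 188 (2003); Opt. Express **12**, 841 (2004).

[13] T. Kartaloğlu, Z. G. Figen, and O. Aytür, J. Opt. Soc. Am. B **20**, 343 (2003).

[14] F. Wyrowski, Opt. Lett. **16**, 1915 (1991).

[15] W. B. Davenport, J. Appl. Phys. **24**, 720 (1953).

[16] J. Sawa, Studia Math. **81**, 107 (1985).

[17] V. Reis, "Optimal vector balancing for zonotopes," arXiv:2605.23866 (2026).

[18] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

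[19] J. M. Borwein, D. Nuyens, A. Straub, and J. Wan, Ramanujan J. **26**, 109 (2011).

[20] W. C. Babcock, Bell Syst. Tech. J. **32**, 63 (1953).
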